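\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\Hac}{\mathcal H^{(\mathrm{ac})}}
\newcommand{\e}{\eqref}

\begin{document}

\title[Perturbations of the Carleman operator]{Long-range scattering theory for Hilbert--Schmidt perturbations of the Carleman operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_0$ be the Hankel operator with kernel $t^{-1}$, and let $V$ be any self-adjoint Hilbert--Schmidt Hankel operator. We prove that modified wave operators for the pair $H_0$, $H_0+V$ exist and are complete. The modifier is explicit: it is Dollard's phase corrected by the argument of a regularized determinant. The Hilbert--Schmidt condition is sharp, and the correction cannot be omitted. We find the sharp decay conditions on the kernel $v$ of $V$ under which Dollard's phase suffices and under which no modification is needed. We also exclude singular continuous spectrum when $\int v(t)^2(1+|\ln t|)\,t\,dt<\infty$.
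\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
A real function $v$ on $\R_+$ generates the Hankel operator
\[
(Vf)(t)=\int_0^\infty v(t+s)f(s)\,ds
\]
in $L^2(\R_+)$. The kernel $t^{-1}$ gives the Carleman operator $H_0$. The Mellin transform turns $H_0$ into multiplication by $\lambda(k)=\pi/\cosh(\pi k)$ in $L^2(\R)$, so its spectrum $[0,\pi]$ is absolutely continuous of multiplicity two.

Howland \cite{H} studied smooth Hankel perturbations of $H_0$ by the Mourre method. Yafaev \cite{Y} constructed scattering theory for $H_0$ and $H=H_0+V$ under the condition
\begin{equation}\label{alpha}
\int_0^\infty v(t)^2\langle\ln t\rangle^{4\alpha}\,t\,dt<\infty,\qquad \langle x\rangle=(1+x^2)^{1/2}.
\end{equation}
He proved that the wave operators exist and are complete if $\alpha>1/2$. For $\alpha>1$ he showed that $H$ has no singular continuous spectrum and that its eigenvalues can accumulate only at $0$ and $\pi$. His theorems apply, more generally, whenever $Q^\alpha VQ^\alpha$ is compact, where $Q$ is multiplication by $\langle\ln t\rangle$. The theory was later extended to piecewise continuous symbols \cite{PY} and to weighted Hankel operators \cite{FP}. All these results are of short-range type.

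\medskip
{\bf 1.2.}
Here we treat the whole range of $\alpha$. Note that \e{alpha} with $\alpha=0$ says exactly that $V$ is Hilbert--Schmidt.
\begin{itemize}
\item For $\alpha\ge0$, modified wave operators exist and are complete. This is the main result, Theorem~\ref{main}. It is false for every $\alpha<0$ and in every Schatten class $\mathfrak S_p$, $p>2$ (Theorem~\ref{sparse}).
\item For $\alpha>0$, Dollard's modifier suffices, and we give a necessary and sufficient condition for the existence of the ordinary wave operators (Theorem~\ref{dollard}). Both statements are false for $\alpha=0$ (Theorem~\ref{chirp}).
\item For $\alpha>1/4$, the ordinary wave operators exist and are complete. This is false for $\alpha=1/4$ (Corollary~\ref{quarter}).
\item For $\alpha\ge1/4$, there is no singular continuous spectrum, and eigenvalues can accumulate only at $0$ and $\pi$ (Theorem~\ref{sing}).
\end{itemize}
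Theorem~\ref{main} allows an additional perturbation from Yafaev's general class, so it contains Theorem~5.1 of \cite{Y}. We do not prove that $1/4$ is sharp in the last item. For Schr\"odinger operators the corresponding exponent is sharp \cite{Kis}.

\medskip
{\bf 1.3.}
In Section~2 we reduce the equation $Hu=\lambda u$ to a $2\times2$ differential system whose coefficients are analytic in the quasi-momentum. That the solution space has dimension at most two was shown for positive Hankel operators, by a different method, in \cite{Pu}. Section~3 estimates the transmission coefficient of the system. The use of a one-sided bound on this coefficient goes back to Deift and Killip \cite{DK}, and its local form to Killip \cite{Ki}.

Sections~4 and 5 contain the scattering theory. For Schr\"odinger operators with potentials in $L^p$, $p<2$, modified wave operators were constructed by Christ and Kiselev \cite{CK}. For Dirac operators, whose free evolution has no dispersion, the case $L^2$ and the Szeg\H o class were settled in \cite{D1,Bes,BD2}. The closest dispersive result is that of Denisov and Young \cite{DY} on Jacobi matrices. They use wave packets of width $|T|^{1/2}$ at time $T$, as we do, and assume an analogue of our condition \e{log}. To dispense with that condition, we control only the modulus of the transmission coefficient near the real axis and put its phase into the modifier. The control of the modulus is in the spirit of \cite{BD1}. That such phases can diverge was discovered by Denisov \cite{D2}.

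Section~6 is an analogue of the Golinskii--Ibragimov theorem \cite{GI}. Section~7 contains two counterexamples, the second of which adapts the sparse potentials of \cite{Pe,KLS}.

\section{Reduction to a differential equation}

{\bf 2.1.}
The substitution $f(t)\mapsto e^{x/2}f(e^x)$ identifies $L^2(\R_+)$ with $L^2(\R)$, and the Mellin transform with the unitary Fourier transform $f\mapsto\hat f$. From now on we work in $L^2(\R)$. There $Q=\langle x\rangle$, and $H_0=\lambda(D)$, $D=-id/dx$, is convolution with $\gamma(x)=(2\cosh(x/2))^{-1}$. We write $R_0(z)=(H_0-z)^{-1}$.

Let $V$ be an integral operator with a real symmetric kernel $V(x,s)$. Fix $\beta\in(0,1/4)$ and put
\[
w(x)^2=\int V(x,s)^2e^{4\beta|x-s|}ds,\qquad \omega(y)^2=\int w(x)^2e^{-\beta|x-y|}dx,\qquad \nu=\|w\|.
\]
Then $\|\omega\|_\infty+\|\omega\|\le C\nu$ and $\omega(s)\le e^{\beta|s-y|/2}\omega(y)$. A Hankel operator has the kernel
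\begin{equation}\label{hankel}
V(x,s)=\eta\big(x+l(x-s)\big)\gamma(x-s),\qquad \eta(x)=e^xv(e^x),\quad l(u)=\ln(1+e^{-u}).
\end{equation}
In this case we take $\beta=1/8$. Since $0<l(u)<1+|u|$, we get
\begin{equation}\label{omegaeta}
\omega(y)^2\le C\int\eta(x)^2e^{-\beta|x-y|}dx.
\end{equation}
Condition \e{alpha} means that $\langle x\rangle^{2\alpha}\eta\in L^2$. Thus $\nu<\infty$ for all Hilbert--Schmidt Hankel operators.

\medskip
{\bf 2.2.}
Fix $K=[k_*-\sigma,k_*+\sigma]$ with $k_*<0$. We take $\sigma$ so small that the closure of the disc $\U=\{|k-k_*|<8\sigma\}$ lies in $\{\Re k<0,\ |\Im k|\le\beta/4\}$. Note that $\lambda'>0$ on $K$. Constants below may depend on $K$ and $\beta$. We write $f^*(k)=\overline{f(\bar k)}$ and $c=i/\lambda'(k)$.

Let $\X=e^{\beta x}L^2+e^{-\beta x}L^2$, with the equivalent norms $\|u\|_y=\|e^{-\beta|x-y|}u\|$, $y\in\R$. Fourier multipliers that are analytic and bounded for $|\Im\xi|\le\beta$ act boundedly on $\X$, uniformly in $y$. From $|(Vu)(x)|\le w(x)\|e^{-2\beta|\cdot-x|}u\|$ we obtain
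\begin{equation}\label{Vbound}
\|Vu\|\le\|\omega u\|,\qquad \|Vu\|_y\le\|\omega u\|_y,\qquad \|Vu\|_{L^2(y,y+1)}\le C\omega(y)\|u\|_y .
\end{equation}

For $k\in\U$, the only zeros of $\lambda(\xi)-\lambda(k)$ in the strip $|\Im\xi|\le2\beta$ are $\pm k$. Hence
\[
\frac1{\lambda(\xi)-\lambda(k)}=\frac1{\lambda'(k)}\Big(\frac1{\xi-k}-\frac1{\xi+k}\Big)+\ell(\xi,k),
\]
where $\ell$ is analytic and bounded. Therefore
\begin{equation}\label{R0}
(R_0(\lambda(k))g)(x)=(\ell(D,k)g)(x)+c\int e^{ik|x-s|}g(s)\,ds,\qquad \Im k>0.
\end{equation}
For the same reason, for all $k\in\U$ the operator
\[
(G_yg)(x)=(\ell(D,k)g)(x)+c\int_y^{y+1}dy'\int_{y'}^x\big(e^{ik(x-s)}-e^{-ik(x-s)}\big)g(s)\,ds
\]
is a right inverse of $H_0-\lambda(k)$ on $\X$. It is bounded in $\|\cdot\|_y$ uniformly in $y$ and $k$. The multiplier $(\lambda(\xi)-\lambda(k))(\xi^2+1)/(\xi^2-k^2)$ is invertible on $\X$, so the null space of $H_0-\lambda(k)$ in $\X$ is spanned by $e^{\pm ikx}$.

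Consequently, $u\in\X$ satisfies $(H_0+V)u=\lambda(k)u$ if and only if
\begin{equation}\label{AB}
u+G_yVu=A(y)e^{ik(x-y)}+B(y)e^{-ik(x-y)}
\end{equation}
for some numbers $A(y)$, $B(y)$. We call them the amplitudes of $u$. Differentiation in $y$ gives
\begin{equation}\label{ABder}
\begin{split}
(Ae^{-iky})'&=-c\int_y^{y+1}e^{-ikx}(Vu)(x)\,dx,\\
(Be^{iky})'&=c\int_y^{y+1}e^{ikx}(Vu)(x)\,dx.
\end{split}
\end{equation}

\begin{lemma}\label{ode}
Let $\|\omega\|_\infty$ be sufficiently small and $k\in\U$. The solutions $u\in\X$ of $(H_0+V)u=\lambda(k)u$ correspond bijectively, through their amplitudes, to the solutions of a system
\begin{equation}\label{sys}
A'=(ik+ip+d)A+rB,\qquad B'=r^*A+(-ik-ip+d)B.
\end{equation}
They satisfy
\begin{equation}\label{local}
\|u-A(y)e^{ik(x-y)}-B(y)e^{-ik(x-y)}\|_y\le C\omega(y)(|A(y)|+|B(y)|).
\end{equation}
The coefficients $p=p^*$, $d=d^*$ and $r$ are analytic in $k$ and bounded by $C\omega(y)$. With $q(x,k)=\int V(x,s)e^{ik(s-x)}ds$, we have
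\begin{equation}\label{lin}
\begin{split}
ip+d&=-c\int_y^{y+1}q(x,k)\,dx+O(\omega(y)^2),\\
r&=-c\int_y^{y+1}\!\!\int V(x,s)e^{-ik(x+s-2y)}ds\,dx+O(\omega(y)^2).
\end{split}
\end{equation}
For real $k$, the integral of $d$ over any bounded interval is $O(\|\omega\|_\infty)$.
\end{lemma}

\begin{proof}
By \e{Vbound}, the functions $e_y^\pm=(I+G_yV)^{-1}e^{\pm ik(x-y)}$ are well defined and differ from $e^{\pm ik(x-y)}$ by $O(\omega(y))$ in $\|\cdot\|_y$. Equation \e{AB} says that $u=A(y)e_y^++B(y)e_y^-$. This proves \e{local} and shows that the solution space is two-dimensional. Since $V$ is real, $e_y^-=(e_y^+)^*$. Put
\[
a_\pm=-c\int_y^{y+1}e^{-ik(x-y)}(Ve_y^\pm)(x)\,dx.
\]
Then \e{ABder} becomes \e{sys} with $r=a_-$, $d=(a_++a_+^*)/2$ and $p=(a_+-a_+^*)/2i$. The bounds and \e{lin} follow from \e{Vbound}.

For the last assertion, let $H(x,s)=\gamma(x-s)+V(x,s)$ and consider the antisymmetric form
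\[
[u_1,u_2]_y=\iint u_1(x)H(x,s)(1_{s>y}-1_{x>y})u_2(s)\,ds\,dx.
\]
On the support of the integrand, $|x-s|=|x-y|+|s-y|$. So the form is bounded in $\|\cdot\|_y$, and the part coming from $V$ has norm at most $\omega(y)$. Hence
\[
[e_y^+,e_y^-]_y=-\int x\gamma(x)e^{ikx}dx+O(\omega(y))=i\lambda'(k)+O(\omega(y)).
\]
For two solutions the form does not depend on $y$, because the kernel of $H$ is symmetric. It equals $(A_1B_2-A_2B_1)(y)\,[e_y^+,e_y^-]_y$, and the first factor is proportional to $\exp(2\int_0^yd)$.
\end{proof}

The coefficient $d$ only multiplies solutions by the scalar $\exp\int d$. We call \e{sys} with $d$ omitted the \emph{reduced system}.

\section{The transmission coefficient}

{\bf 3.1.}
Consider any reduced system whose coefficients $p=p^*$ and $r$ are analytic in $\U$, bounded by $C\omega(y)$, and vanish for large $|y|$. Here $\omega$ may be any function with $\|\omega\|_\infty$ small and $\theta:=\int\omega^2\le1$. Let $\U_+=\{|k-k_*|\le6\sigma,\ \Im k\ge0\}$. Put $\varphi(y)=ky+\int_0^yp$, and let $(A,B)$ be the solution equal to $(e^{i\varphi},0)$ for large $y$. Define
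\[
\rho(y,k)=B/A,\qquad \tau(y,k)=e^{i\varphi}/A .
\]
These are the reflection and transmission coefficients of the half-line $(y,\infty)$. They satisfy
\begin{equation}\label{ric}
\rho'=r^*-2i(k+p)\rho-r\rho^2,\qquad \tau(y)=\exp\int_y^\infty r\rho .
\end{equation}

We use Harnack's inequality and two consequences of Poisson's formula in a half-disc. Let $h\ge0$ be continuous on $\U_+\cap\{\Im k\ge\kappa_0\}$ and harmonic inside. Then
\begin{equation}\label{P1}
\int_Kh(k+i\kappa)\,dk\le Ch(k_*+2i\sigma),\qquad \kappa_0\le\kappa\le\sigma.
\end{equation}
If $\kappa_0=0$, and $I\subset K$ is an interval of length comparable to a small $\delta$, then
\begin{equation}\label{P2}
\int_Ih(k)\,dk\le C\delta\,h(k'+i\delta),\qquad k'\in I.
\end{equation}

\begin{lemma}\label{tau}
Let $k\in\U_+$ and $\kappa=\Im k$.

$1^0$ We have $A\ne0$ and $|\rho|<1$. The function $J=(1-|\rho|^2)|\tau|^{-2}$ equals $1$ for real $k$, and in general
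\begin{equation}\label{mono}
J(y')\le J(y)\exp\Big(C\int_y^{y'}\omega^2\Big),\qquad y<y'.
\end{equation}
In particular $|\tau|\le M:=e^{C\theta}$.

$2^0$ We have $|\rho(y)|\le C\int_y^\infty e^{-\kappa(s-y)}\omega(s)\,ds$.

$3^0$ For $y\in[-\infty,\infty)$, the nonnegative harmonic function $h_y=M-\Re\tau(y,\cdot)$ satisfies $\int_Kh_y(k+i\kappa)\,dk\le C\theta$ for $0\le\kappa\le\sigma$.
\end{lemma}

\begin{proof}
Write $J=e^{2\Im\varphi}(|A|^2-|B|^2)$. Then
\[
e^{-2\Im\varphi}J'=-4(\kappa+\Im p)|B|^2+2\Re\big((r(k)-r(\bar k))B\bar A\big).
\]
By Cauchy's estimates, $\Im p$ and $r(k)-r(\bar k)$ are $O(\kappa\omega)$. So the right-hand side vanishes for $\kappa=0$. In general it is at most
\[
\kappa(C\omega^2|A|^2-|B|^2)\le C\kappa\omega^2(|A|^2-|B|^2).
\]
Since $J=1$ for large $y$, this proves $1^0$. By \e{ric}, $|\rho|'\ge\kappa|\rho|-C\omega$, which gives $2^0$. At $k=k_*+2i\sigma$, part $2^0$ and Young's inequality give $\int|r\rho|\le C\theta$, so that $h_y\le C\theta$ there. Now $3^0$ follows from \e{P1}.
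\end{proof}

We also note that, for any $\mu$ with $|\mu|=1$,
\begin{equation}\label{disc}
|\mu\tau-1|^2\le2(M-\Re\mu\tau)+(M-1)^2 .
\end{equation}

\medskip
{\bf 3.2.}
Let us relate $\tau$ to a determinant. Recall that $\det_2(I+Z)=\det((I+Z)e^{-Z})$ is continuous in the Hilbert--Schmidt norm $\|Z\|_2$, and equals $1+O(\|Z\|_2^2)$ for small $Z$.

\begin{lemma}\label{det}
Let $V$ have a compactly supported kernel, let $\nu$ be small, and put $V_y=1_{(y,\infty)}V1_{(y,\infty)}$. For $k\in\U_+$ with $\Im k>0$,
\[
\tau(y,k)\,{\det}_2\big(I+V_yR_0(\lambda(k))\big)=1+O(\nu).
\]
\end{lemma}

\begin{proof}
First let $y=-\infty$. Take $y_+$ to the right of the support and put $G=G_{y_+}$. By \e{R0}, $R_0V-GV$ is the rank one operator $f\mapsto ce^{ikx}\int e^{-iks}(Vf)(s)\,ds$. Its trace is $c\int q$. The determinant can be computed in the norm $\|\cdot\|_{y_+}$, where $\|GV\|_2\le C\nu$. It therefore equals
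\[
(1+O(\nu^2))\Big(1+c\int e^{-iks}Vu\,ds\Big)\exp\Big(-c\int q\Big),\qquad u=(I+GV)^{-1}e^{ikx}.
\]
By \e{ABder}, the second factor is the value of $Ae^{-iky}$ at $-\infty$ for the solution $u$. By \e{sys} and \e{lin}, it equals
\[
\exp\Big(-\int(ip+d+r\rho)\Big)=\tau(-\infty)^{-1}\exp\Big(c\int q+O(\nu^2)\Big).
\]
This proves the claim for $y=-\infty$.

For finite $y$, apply this result to $V_y$ and mark the corresponding quantities by a tilde. It remains to compare $\tilde\tau(-\infty)$ with $\tau(y)$. Let $s\ge y$. The kernel of $V-V_y$ is supported where one of the variables is at most $y$. Hence
\[
\|e^{-2\beta|x-s|}(V-V_y)u\|\le\nu e^{-\beta(s-y)}\|u\|_s.
\]
In the norm with weight $e^{-2\beta|x-s|}$, the operator $G_s$ is still bounded, and $V$, $V_y$ have norms at most $\nu$. By the resolvent identity for $e_s^\pm$, the coefficients of the two systems at the point $s$ differ by $O(\nu e^{-\beta(s-y)})$. Gronwall's inequality for \e{ric}, applied from $+\infty$, gives the same bound for $\rho-\tilde\rho$. Finally, $\tilde r=0$ for $s<y-1$. Thus $\int_\R\tilde r\tilde\rho-\int_y^\infty r\rho=O(\nu)$.
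\end{proof}

\section{Time-dependent evolution}

{\bf 4.1.}
Let $\nu<\infty$. At time $T$ a free particle with quasi-momentum $k\neq0$ is at the point $x_T(k)=T\lambda'(k)$. Let $\chi_{k,T}$ be the characteristic function of the half-line $\{x:x/x_T(k)>1\}$ lying beyond this point. Put
\begin{align*}
\Theta_0(k,T)&=\frac1{\lambda'(k)}\int_0^{x_T(k)}dx\int V(x,s)\cos k(x-s)\,ds,\\
\D(k,T)&={\det}_2\Big(I+\chi_{k,T}V\chi_{k,T}\,R_0\big(\lambda(k)+i|T|^{-1/2}\sgn T\big)\Big).
\end{align*}
The determinant does not vanish, because the spectral parameter is not real. We define the modified free evolution by
\begin{equation}\label{U0}
U_0(T)=\exp\big(-iT\lambda(D)-i\Theta(D,T)\big),\qquad \Theta=\Theta_0-\arg\D .
\end{equation}
It is unitary and commutes with $H_0$.

In this section $H=H_0+V$, $T>0$, and $\lambda''\ne0$ on $K$. Let $f_K$ be the function with $\hat f_K=1_K$.

\begin{proposition}\label{small}
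For every $\varepsilon>0$ there is $\epsilon>0$ with the following property. If $\nu\le\epsilon$, then some vector $u$ in the absolutely continuous subspace $\Hac$ of $H$ satisfies
\[
\|e^{-iTH}u-U_0(T)f_K\|\le\varepsilon\quad\text{for all large }T.
\]
\end{proposition}

The proof occupies the rest of this section.

\medskip
{\bf 4.2.}
Suppose first that the kernel of $V$ has compact support. For such $V$ we use the following results of \cite[Section~5]{Y}. The operator $H$ has no singular continuous spectrum. For real $k$ outside a countable set, the equation
\begin{equation}\label{LS}
\psi=e^{ikx}-R_0(\lambda(k)+i0)V\psi
\end{equation}
has a unique solution $\psi(\cdot,k)\in QL^2$. The map $f\mapsto(2\pi)^{-1/2}\int\psi(\cdot,k)f(k)\,dk$ is unitary from $L^2(\R)$ onto $\Hac$ and carries multiplication by $\lambda$ into $H$. The outgoing amplitudes of $\psi(\cdot,\pm k)$ form a unitary matrix.

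For $k\in K$, let $\Psi(\cdot,k)$ be the solution with amplitudes
\begin{equation}\label{Psi}
\frac{\tau(-\infty,k)}{\tau(y,k)}\exp\Big(i\varphi(y)+\int_{-\infty}^yd\Big)\,\big(1,\rho(y,k)\big).
\end{equation}
Near $-\infty$ its first amplitude is $e^{iky}$ times a unimodular constant. Near $+\infty$ its second amplitude vanishes. By \e{R0}--\e{ABder}, $\Psi$ divided by that constant solves \e{LS}. So
\[
\Omega f=(2\pi)^{-1/2}\int_K\Psi(\cdot,k)f(k)\,dk
\]
is an isometry from $L^2(K)$ into $L^2(\R)$, and $H\Omega=\Omega\lambda$.

Put $\delta=T^{-1/2}$. Divide $K$ into $\lceil T^{1/2}\rceil$ equal intervals $I_j$ with left ends $k_j$, and let $x_j=x_T(k_j)$. Define wave packets $\phi_j$ by $\hat\phi_j=1_{I_j}e^{-iT\lambda}$. One integration by parts gives
\begin{equation}\label{packet}
|\phi_j(x)|\le C\delta(1+\delta|x-x_j|)^{-1}.
\end{equation}
The size of $V$ on the scale of a packet is measured by
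\[
\omega_T(y)^2=\delta^{-1}\int\omega(s)^2(1+\delta|s-y|)^{-2}ds .
\]
The points $x_j$ are of order $T$, and their spacing is of order $\delta^{-1}$. By dominated convergence,
\begin{equation}\label{avg}
\delta\sum_j\omega_T(x_j)^2\to0,\qquad T\to\infty.
\end{equation}
By Lemma~\ref{tau} and the Schwarz inequality,
\begin{equation}\label{rhosmall}
|\rho(y,z)|\le C\omega_T(y)\quad(\Im z\ge\delta/10),\qquad \int_{|s-y|<L/\delta}\omega\le C_L\,\omega_T(y).
\end{equation}
Let $\zeta(k)=k+i\delta/\lambda'(k)+O(\delta^2)$ be the solution of $\lambda(\zeta)=\lambda(k)+i\delta$. Since $\lambda'\le\pi^2/2$, we have $\Im\zeta(k)\ge\delta/5$ for large $T$.

\medskip
{\bf 4.3.}
Let $\nu\le\epsilon$. In this subsection $o(1)$ denotes a quantity bounded, for $T\ge T_0$, by a function of $\epsilon$ that tends to $0$ with $\epsilon$. The time $T_0$ depends only on $\epsilon$ and on a square integrable majorant of $\omega$.

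Call $j$ \emph{good} if $\omega_T(x_j)\le\epsilon$ and $h_{-\infty}(k_j+i\delta)\le\epsilon$. By \e{avg}, Harnack's inequality and part $3^0$ of Lemma~\ref{tau}, the remaining intervals $I_j$ have total length $O(\epsilon)$.

Let $j$ be good. By \e{disc}, $\tau(-\infty,k_j+i\delta)=1+o(1)$. Now \e{mono} and \e{rhosmall} give, at the point $k_j+i\delta$,
\[
M^2\ge|\tau(x_j)|^2\ge e^{-C\theta}(1-|\rho(x_j)|^2)\,|\tau(-\infty)|^2=1+o(1).
\]
So for some $\mu_j$ with $|\mu_j|=1$, the nonnegative harmonic function $M-\Re\mu_j\tau(x_j,\cdot)$ is $o(1)$ at $k_j+i\delta$. The same is true of $h_{-\infty}$. By \e{P2} and \e{disc}, there is $I_j'\subset I_j$ with $|I_j\setminus I_j'|=o(1)\delta$ such that
\[
\tau(-\infty,k)=1+o(1),\qquad \mu_j\tau(x_j,k)=1+o(1),\qquad k\in I_j' .
\]
By Harnack's inequality, $\mu_j\tau(x_j,\zeta(k))=1+o(1)$ for all $k\in I_j$. By \e{ric} and \e{rhosmall}, $x_j$ may be replaced here by $x_T(k)$. Lemma~\ref{det} then yields $\D(k,T)=\mu_j+o(1)$ on $I_j$.

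Next, \e{lin} and \e{rhosmall} show that $\int_0^{x_j}p\,dy=-\Theta_0(k,T)+o(1)$ on $I_j$. This integral varies over $I_j$ by at most $C\delta\int_0^{x_j}\omega\le C\nu$. Put $m_j=e^{-i\Theta(k_j,T)}$ for all $j$. We conclude that $e^{-i\Theta(k,T)}=m_j+o(1)$ on every good $I_j$, whence
\begin{equation}\label{step}
\Big\|U_0(T)f_K-\sum_jm_j\phi_j\Big\|=o(1).
\end{equation}
Moreover, for good $j$ and $k\in I'_j$, the first amplitude in \e{Psi} at $y=x_j$ is $m_je^{ikx_j}+o(1)$.

Fix $L$. By \e{sys}, \e{local} and \e{rhosmall}, for such $j$ and $k$ there is $b(k)$, $|b(k)|\le2$, such that
\[
\|\Psi(\cdot,k)-m_je^{ikx}-b(k)e^{-ikx}\|_{L^2(y,y+1)}=o(1),\qquad |y-x_j|\le L/\delta .
\]
Let $\phi_j^L$ be the restriction of $\phi_j$ to $|x-x_j|\le L/\delta$. By \e{packet}, $\|\phi_j-\phi_j^L\|^2\le C\delta/L$ and
\[
(\Omega^*\phi_j^L)(k)=\bar m_j\hat\phi_j^L(k)+\overline{b(k)}\,\hat\phi_j^L(-k)+o(1),\qquad k\in I_j'.
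\]
Recall that $\hat\phi_j(-k)=0$ on $I_j$ and that $L$ is arbitrary. Hence $f_j:=m_j\Omega^*\phi_j-\hat\phi_j$ has squared norm $o(1)\delta$ on $I_j'$. Since $\|\Omega^*\phi_j\|^2\le|I_j|$ and $\hat\phi_j$ carries all but $o(1)\delta$ of its squared norm on $I_j'$, it follows that $\|f_j\|^2_{L^2(K)}=o(1)\delta$. For the other $j$ we use $\|f_j\|^2\le4|I_j|$. Thus $\sum_j\|f_j\|^2=o(1)$.

It remains to see that the $f_j$ are almost orthogonal. By \e{Vbound} and \e{packet},
\[
\|(H-\lambda(k_j))\phi_j\|^2\le C\delta^3(1+\omega_T(x_j)^2).
\]
Since $\Omega^*H=\lambda\Omega^*$ and $\lambda'\neq0$ on $K$, the same bound holds for $\|(k-k_j)f_j\|^2$. For any $N\ge1$, the Schwarz inequality with weights $1+(k-k_j)^2/(N\delta)^2$ gives
\[
\Big\|\sum_jf_j\Big\|^2\le CN\sum_j\Big(\|f_j\|^2+\frac{\|(k-k_j)f_j\|^2}{(N\delta)^2}\Big)\le N\,o(1)+\frac CN .
\]
So $\|\sum f_j\|=o(1)$. Together with \e{step}, this means that $\Omega^*U_0(T)f_K=e^{-iT\lambda}+o(1)$ in $L^2(K)$. For $u=\Omega1_K$ we obtain
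\begin{equation}\label{weak}
\Re\big(U_0(T)f_K,e^{-iTH}u\big)\ge|K|-o(1).
\end{equation}

\medskip
{\bf 4.4.}
For general $V$, put $V^{(n)}=1_{(-n,n)}V1_{(-n,n)}$. The function $\omega$ of $V$ majorizes that of $V^{(n)}$. So \e{weak} holds for $H_n=H_0+V^{(n)}$ and the corresponding vectors $u_n$, uniformly in $n$. Let $u$ be a weak limit point of $u_n$. For fixed $T$, the operators $e^{-iTH_n}$ converge in norm, and the functions $\Theta_0$ and $\D$ of $V^{(n)}$ converge to those of $V$. Therefore \e{weak} holds for $H$ and $u$.

Since $\|u\|^2\le|K|=\|f_K\|^2$, this gives $\|e^{-iTH}u-U_0(T)f_K\|=o(1)$. Finally, for continuous $g$,
\[
\|g(H)u\|^2\le\limsup_n\|g(H_n)u_n\|^2=\int_K|g(\lambda(k))|^2dk,
\]
so $u\in\Hac$. Proposition~\ref{small} is proved.

\section{Scattering theory}

{\bf 5.1.}
We can now state the main result.

\begin{theorem}\label{main}
Let $V$ be a self-adjoint Hilbert--Schmidt Hankel operator or, more generally, an operator with a real symmetric kernel and $\nu<\infty$. Let $V_s$ be self-adjoint, with $Q^\alpha V_sQ^\alpha$ compact for some $\alpha>1/2$. Put $H=H_0+V+V_s$ and define $U_0(T)$ by \e{U0}. Then:

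$1^0$ The limits $W_\pm=\slim_{T\to\pm\infty}e^{iTH}U_0(T)$ exist.

$2^0$ They are isometric, and $HW_\pm=W_\pm H_0$.

$3^0$ They are complete: $\Ran W_\pm=\Hac$.
\end{theorem}

\begin{corollary}\label{crit}
The ordinary wave operator $\slim_{T\to\pm\infty}e^{iTH}e^{-iTH_0}$ exists if and only if $e^{i\Theta(\cdot,T)}$ converges locally in measure as $T\to\pm\infty$. It is then complete.
\end{corollary}

Indeed, convergence of $e^{i\Theta}$ is clearly sufficient, and the ordinary wave operator is then $W_\pm$ times a unitary operator. Conversely, if the ordinary wave operator exists, its range lies in $\Hac=\Ran W_\pm$. Hence $U_0(T)^*e^{-iTH_0}=e^{i\Theta(D,T)}$ converges strongly.

\medskip
{\bf 5.2.}
The proof needs two lemmas. Both rest on one observation. Let $E$ be the spectral projection of a bounded self-adjoint operator $H$ for a compact set $\Delta\not\ni0$. Let $\mathcal Y\supset L^2$ be a weighted $L^2$ space whose weight is square integrable, so that $H_0:L^2\to\mathcal Y$ is Hilbert--Schmidt. Suppose that $H-H_0=Z+Z_0$ on $\mathcal Y$, where $Z_0$ has finite rank and $\|Z\|<\operatorname{dist}(0,\Delta)$. Iterating the identity $E=(H_0+Z_0+Z)EH^{-1}$, we get
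\begin{equation}\label{HS}
E=\sum_{n\ge0}Z^n(H_0+Z_0)E(H^{-1}E)^{n+1}.
\end{equation}
Hence $E:L^2\to\mathcal Y$ is Hilbert--Schmidt.

\begin{lemma}\label{short}
Let $H_j=H_0+V_j$, $j=1,2$, be self-adjoint, and let $\alpha>1/2$. Suppose that $V_j$ and $Q^{-\alpha}V_jQ^\alpha$ are compact and that $Q^\alpha(V_2-V_1)Q^\alpha$ is bounded. Then the wave operators for the pair $H_1$, $H_2$ exist and are complete.
\end{lemma}

\begin{proof}
By \e{HS}, the operators $Q^{-\alpha}E_j(\Delta)$ are Hilbert--Schmidt. So for $\mathcal J=E_2(\Delta)E_1(\Delta)$, the operator $H_2\mathcal J-\mathcal JH_1$ is of trace class. By Pearson's theorem \cite[Theorem~XI.7]{RS}, $e^{iTH_2}\mathcal Je^{-iTH_1}u$ converges for every absolutely continuous vector $u$ of $H_1$. If the spectral support of $u$ lies in the interior of $\Delta$, then $\mathcal J$ may be omitted, because $g(H_2)-g(H_1)$ is compact for continuous $g$. Such vectors $u$ are dense in the absolutely continuous subspace. Finally, $H_1$ and $H_2$ can be interchanged.
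\end{proof}

\begin{lemma}\label{mult}
Let $\|\omega\|_\infty$ be small, and let $m(k)$ be the multiplicity of the absolutely continuous spectrum of $H_0+V$ at $\lambda(k)$. Then $m\le2$ a.e.\ on $K$. Moreover, for a.e.\ $k\in K$ there are linearly independent solutions $u_l(\cdot,k)\in\X$, $l\le m(k)$, measurable in $k$, such that
\[
\sup_y\int_K\sum_l\|u_l(\cdot,k)\|_y^2\,dk<\infty.
\]
\end{lemma}

\begin{proof}
By \e{Vbound} and \e{HS} with $Z_0=0$, the Hilbert--Schmidt norm of $e^{-\beta|x-y|}E(\lambda(K))$ is bounded in $y$. We apply the theorem on expansions in generalized eigenfunctions for a Hilbert--Schmidt rigging \cite[Chapter~V]{Ber}. It states that the absolutely continuous part of the spectral measure has the kernel $\int\sum_{l\le m(k)}u_l(x,k)\overline{u_l(s,k)}\,dk$, where the $u_l\in\X$ are linearly independent solutions. This gives the estimate. Lemma~\ref{ode} gives $m\le2$.
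\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The reflection $x\mapsto-x$ and complex conjugation preserve the hypotheses and respect the definition of $U_0(T)$. The first changes the sign of $k$, and the second changes the signs of $k$ and $T$. Since $\lambda''$ has only two real zeros, it suffices for $1^0$ to prove the convergence of $e^{iTH}U_0(T)f_K$ as $T\to+\infty$, with $K$ as in Section~4.

Fix $\varepsilon>0$ and put $V'=V-V^{(n)}$, $H'=H_0+V'$. For large $n$, Proposition~\ref{small} applies to $V'$. It gives an absolutely continuous vector $u$ of $H'$ with $\|e^{-iTH'}u-U_0'(T)f_K\|\le\varepsilon$ for large $T$.

For $k\in K$ and large $T$, the determinants $\D$ of $V$ and $V'$ coincide, and their phases $\Theta_0$ differ by a continuous function of $k$ alone. So $U_0(T)f_K=g(H_0)U_0'(T)f_K$ for a continuous unimodular $g$. Since $g(H_0)-g(H')$ is compact,
\[
\limsup_{T\to\infty}\|e^{iTH}U_0(T)f_K-e^{iTH}e^{-iTH'}g(H')u\|\le\varepsilon.
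\]
By Lemma~\ref{short}, the second vector converges to an element of $\Hac$. As $\varepsilon$ is arbitrary, $W_\pm$ exist and $\Ran W_\pm\subset\Hac$. They are isometric as strong limits of unitary operators.

It follows that $U_0(T)\to0$ weakly. Since $H-H_0$ is compact, this gives the intertwining property.

By Lemmas~\ref{short} and \ref{mult}, the absolutely continuous spectrum of $H$ has multiplicity at most two. By Weyl's theorem it lies in $[0,\pi]$. In the spectral representations of $H_0$ and $H$, the operator $W_\pm$ therefore acts by isometries from $\mathbb C^2$ into spaces of dimension at most two. These isometries are onto, which proves $3^0$.
\end{proof}

{\bf 5.3.}
Let us find when the determinant can be dropped. Put $N(x)=\int_0^x\eta=\int_1^{e^x}v(t)\,dt$.

\begin{theorem}\label{dollard}
In Theorem~\ref{main}, let $V$ be a Hankel operator such that
\begin{equation}\label{log}
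\ln X\int_{X<|x|<2X}\eta(x)^2dx\to0,\qquad X\to\infty.
\end{equation}
This holds under \e{alpha} with any $\alpha>0$. Then Theorem~\ref{main} remains true with $\Theta$ replaced by Dollard's phase
\[
\frac{\lambda(k)}{\lambda'(k)}N(T\lambda'(k))=-\frac{\coth\pi k}{\pi}\int_1^{\exp(T\lambda'(k))}v(t)\,dt .
\]
The ordinary wave operators exist if and only if the functions $x\mapsto N(Xx)$ converge in measure on $(1,2)$ to finite constants as $X\to+\infty$ and as $X\to-\infty$.
\end{theorem}

\begin{proof}
By \e{hankel},
\[
\lambda'(k)\Theta_0=\int\gamma(u)\cos(ku)\big(N(x_T(k)+l(u))-N(l(u))\big)du.
\]
Since $\eta\in L^2$, it follows that $\Theta_0$ differs from Dollard's phase by a function that converges as $T\to\pm\infty$. So we have to show that $\D\to1$ in measure on $K$ as $T\to+\infty$.

Let $\lambda'(K)=[c_1,c_2]$. For each $T$, cut the kernel of $V$ down to the square $(c_1T/8,n)^2$. Take $n\geq T^2$ so large that $\D$ changes by at most $1/T$ on $K$. This does not increase $\omega$, and now $\nu\to0$ as $T\to\infty$. For any $y_1=y_1(T)$, put $F_y=\int_y^{y_1}r\rho$. By part $3^0$ of Lemma~\ref{tau}, \e{disc} and Harnack's inequality, $\tau(y_1,\zeta(k))\to1$ in $L^2(K)$. So Lemma~\ref{det} gives
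\begin{equation}\label{DF}
\D(k,T)\exp F_{x_T(k)}(\zeta(k))\to1\quad\text{in measure on }K .
\end{equation}

Put $\theta_T=\delta+\int_{c_1T/4}^{4c_2T}\omega^2$. By \e{omegaeta} and \e{log}, $\theta_T\ln T\to0$. The mean value of $\omega_T^2$ over $[c_1T/2,2c_2T]$ is $O(\theta_T)$. Choose $y_0\in[c_1T/2,c_1T]$ and $y_1\in[c_2T,2c_2T]$ at which $\omega_T^2\le C\theta_T$.

Let $y\in[y_0,y_1]$ be a point where $\omega_T(y)$ is less than a small constant. Apply \e{mono} on $[y,y_1]$ and on $[y_0,y]$, and use \e{rhosmall}. For $\Im z\ge\delta/10$ we obtain
\[
\Re F_y(z)\le C\theta_T,\qquad \Re\big(F_{y_0}(z)-F_y(z)\big)\le C(\theta_T+\omega_T(y)^2).
\]
So $h=C\theta_T-\Re F_{y_0}$ is nonnegative and harmonic there, and $|\Re F_y|\le h+C(\theta_T+\omega_T(y)^2)$.

For $\Im z\ge\sigma$, part $2^0$ of Lemma~\ref{tau} gives $|F_y(z)|\le C\theta_T$. By \e{P1}, $\int_Kh(k+i\kappa)\,dk\le C\theta_T$ for $\delta\le\kappa\le\sigma$. The derivative of $F_y$ at $z$ is bounded by $C/\Im z$ times the maximum of $|\Re F_y|$ on the disc of radius $\Im z/4$ about $z$. Integrate this bound from $k+i\sigma$ to $k+i\delta$ and then to $\zeta(k)$. With Harnack's inequality, this yields
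\[
|F_y(\zeta(k))|\le C\theta_T+C\int_\delta^\sigma\big(h(k+i\kappa)+\theta_T+\omega_T(y)^2\big)\frac{d\kappa}\kappa .
\]
Take $y=x_T(k)$, which is admissible outside a set of $k$ of measure $O(\theta_T)$. The integral of the right-hand side over $K$ is $O(\theta_T\ln T)$. By \e{DF}, $\D\to1$ in measure.

By Corollary~\ref{crit}, the ordinary wave operators exist if and only if $\exp(iN(T\lambda')\lambda/\lambda')$ converges locally in measure. The stated condition is sufficient for this.

Conversely, suppose that these functions converge to $g$ in $L^2(K)$. Put $e_a=\exp(ia\lambda/\lambda')$. The substitution $x=T\lambda'(k)$ and Fubini's theorem give
\[
X^{-1}\int_X^{2X}\|e_{N(x)}-g\|_{L^2(K)}^2\,dx\to0.
\]
The map $a\mapsto e_a$ is continuous and injective, and $e_a\to0$ weakly as $|a|\to\infty$, while $|g|=1$. Hence $g=e_{a_0}$ for some $a_0$, and $e_a\to g$ implies $a\to a_0$. So $N(X\cdot)\to a_0$ in measure as $X\to+\infty$. The interval $-K$ gives the case $X\to-\infty$.
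\end{proof}

\begin{corollary}\label{quarter}
Under \e{alpha} with $\alpha>1/4$, the ordinary wave operators exist and are complete. For $\alpha=1/4$ they need not exist.
\end{corollary}

Indeed, $\eta\in L^1$ in the first case. In the second, take $\eta(x)=(x\ln x)^{-1}1_{x>2}$.

\section{The singular spectrum}

{\bf 6.1.}
In this section $H=H_0+V$, and we do not require $\lambda''\ne0$ on $K$.

\begin{theorem}\label{sing}
Let $V$ be a self-adjoint Hilbert--Schmidt Hankel operator such that
\[
X\int_{X<|x|<2X}\eta(x)^2dx\to0,\qquad X\to\infty.
\]
This holds under \e{alpha} with $\alpha\ge1/4$. Then $H$ has no singular continuous spectrum. Its eigenvalues other than $0$ and $\pi$ have finite multiplicity and can accumulate only at $0$ and $\pi$.
\end{theorem}

By Weyl's theorem, it suffices to consider the intervals $\lambda(K)$. Fix $n_0$ so large that $V-F$, where $F=V^{(n_0)}$, has small $\nu$. For $n_0\le n\le\infty$ and $k\in K$, let $\Phi_n(y,k)$ be the fundamental matrix of the system \e{sys} for $V^{(n)}-F$, normalized by $\Phi_n(0,k)=I$. For finite $n$ put $\mathcal M_n(k)=\max_\pm\lim_{y\to\pm\infty}\|\Phi_n(y,k)^{-1}\|$.

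\begin{lemma}\label{L4}
The functions $\mathcal M_n$ are bounded in $L^4(K)$ uniformly in $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ode} we may use the reduced system. It is enough to consider $y\to+\infty$. Let $M_l(k)$ be the transfer matrix across $[2^l,2^{l+1}]$. By \e{omegaeta}, the integral of $\omega^2$ over this interval is $o(2^{-l})$. Gronwall's inequality gives $\ln\|M_l\|\le\varepsilon_l$, where $\varepsilon_l\to0$ does not depend on $n$ or $k$.

Apply Lemma~\ref{tau} to the system with its coefficients cut off to this interval. For real $k$,
\[
\|M_l^{-1}\|^2=\|M_l\|^2=\frac{1+|\rho|}{1-|\rho|},\qquad \int_K|\rho|^2dk=\int_K(1-|\tau|^2)\,dk\le C2^{-l}.
\]
So the set where $\ln\|M_l\|>l^{-2}$ has measure $O(l^42^{-l})$. If $l$ is the last index for which $k$ lies in this set, then the sum of all $\ln\|M_j(k)\|$ is at most $C+\varepsilon_1+\dots+\varepsilon_l\le C'+l/100$. It remains to note that $\sum_le^{l/25}l^42^{-l}<\infty$.
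\end{proof}

{\bf 6.2.}
Let us prove Theorem~\ref{sing}. Suppose that $u\in\X$ satisfies $(H_0+V^{(n)})u=\lambda(k)u$, and let $Y=(A,B)$ be its amplitudes \e{AB}. We treat $Fu$ as a source term and note that $\|Fu\|_y\le Ce^{-\beta|y|}\|Fu\|$. As in Lemma~\ref{ode}, $\|u\|_y\le C|Y(y)|+C\|Fu\|_y$, and $Y$ satisfies the system for $V^{(n)}-F$ with an inhomogeneous term $O(e^{-\beta|y|}\|Fu\|)$.

Since $\|\Phi_n(y)\Phi_n(y')^{-1}\|\le e^{\beta|y-y'|/4}$, the limits $a_\pm=\lim_{y\to\pm\infty}\Phi_n(y)^{-1}Y(y)$ exist. Moreover,
\begin{equation}\label{apriori}
\|u\|_y\le C_0(|a_+|+|a_-|)e^{\beta|y|/4}+C_0e^{-\beta|y|}\|Fu\|,
\end{equation}
with $C_0$ independent of $n$ and $k$.

Call $k$ exceptional if $Hu=\lambda(k)u$ has a solution $u\ne0$ with $\|u\|_y\le C_0e^{-\beta|y|}\|Fu\|$ for all $y$. Such solutions belong to $L^2$ and satisfy $\|u\|\le C\|Fu\|$. Since $F$ is compact, any orthogonal family of them is finite. So there are only finitely many exceptional points. Also, for each $k$ the solutions with $a_\pm=0$ form a finite-dimensional space. Hence all eigenspaces are finite-dimensional.

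Let $k_0$ be non-exceptional. We claim that
\begin{equation}\label{coerc}
\|Fu\|\le C(|a_+|+|a_-|)
\end{equation}
for all solutions, if $k$ is near $k_0$ and $n$ is large. Otherwise there are solutions with $n\to\infty$, $k\to k_0$, $\|Fu\|=1$ and $a_\pm\to0$. By \e{apriori} they have a weak limit point $u$ in $\X$. It satisfies $Hu=\lambda(k_0)u$, $\|Fu\|=1$ and $\|u\|_y\le C_0e^{-\beta|y|}$. This contradicts the choice of $k_0$.

For finite $n$, an eigenvector of $H_n=H_0+V^{(n)}$ has $a_\pm=0$. So, by \e{apriori} and \e{coerc}, $H_n$ has no eigenvalues in a fixed neighbourhood of $\lambda(k_0)$. By the results quoted in subsection 4.2, its spectrum there is absolutely continuous, and the amplitudes of its eigenfunctions $\psi(\cdot,\pm k)$ are bounded by $1$ near $\pm\infty$. Hence $\|\psi(\cdot,\pm k)\|_0\le C\mathcal M_n(k)$.

For compactly supported $f$, the spectral density of $f$ with respect to $H_n$ is therefore at most $C_f\mathcal M_n^2$ in this neighbourhood. By Lemma~\ref{L4}, these densities are bounded in $L^2$. The spectral measures converge weakly to that of $H$, which is thus absolutely continuous near $\lambda(k_0)$. So the singular spectrum of $H$ in the interior of $\lambda(K)$ is a finite set. Theorem~\ref{sing} is proved.

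\section{Counterexamples}

{\bf 7.1.}
Let $K$ be as in Section~4. By \e{hankel}, the linear term of $r$ in \e{lin} is
\[
-c\int_0^1dx\int\eta(y+x+l(u))\,\gamma(u)e^{-ik(2x-u)}du.
\]
For $\eta(x)=e^{i\xi x}$ it equals $\mathsf m(\xi,k)e^{i\xi y}$ with a smooth function $\mathsf m$. At the resonance $\xi=2k$,
\begin{equation}\label{beta}
\mathsf m(2k,k)=-c\int(2\cosh(u/2))^{-1+2ik}du=-c\,\frac{\Gamma(1/2-ik)^2}{\Gamma(1-2ik)}\ne0 .
\end{equation}

\begin{theorem}\label{chirp}
There is a self-adjoint Hilbert--Schmidt Hankel operator $V$ such that the improper integral $\int_0^\infty v(t)\,dt$ converges and the expression in \e{log} is bounded, but neither the ordinary nor the Dollard wave operators exist.
\end{theorem}

\begin{proof}
Take an interval $K'\subset(-\infty,0)$ slightly larger than $K$, on which $\lambda''\ne0$. Define $S$ on $\lambda'(K')$ by $S'(\lambda'(k))=k$. Let $g$ be smooth, real, supported inside $\lambda'(K')$, and equal to a small constant $g_0>0$ on $\lambda'(K)$. With $\ln T_n=2^n$, put
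\[
\eta(x)=\sum_n(T_n\ln T_n)^{-1/2}g(x/T_n)\cos\big(2T_nS(x/T_n)\big),
\]
the sum being over large $n$. Then $\eta\in L^2$, and the expression in \e{log} is bounded. Since $S'\ne0$, the function $N$ has limits at $\pm\infty$. So both $\Theta_0$ and Dollard's phase converge. By Corollary~\ref{crit}, it suffices to show that $\D/|\D|$ has no limit in measure on $K$ as $T\to+\infty$. The case $T\to-\infty$ follows by complex conjugation.

Along $T=T_n^{3/2}$ we have $\theta_T=O(\delta)$, so the proof of Theorem~\ref{dollard} gives $\D\to1$.

Now let $T=T_n$, $\varepsilon=(\ln T)^{-1/2}$ and $\zeta=\zeta(k)$. We use \e{DF} with $y_1=2T\max_{K'}\lambda'$. By part $2^0$ of Lemma~\ref{tau}, $\rho(y_1,\zeta)=O(\delta^{N})$ for every $N$. Put $g_\pm=\frac12g\,\mathsf m(\pm2S',k)$, and evaluate $g_\pm$, $S$ and $S'$ at $y/T$. For $x_T(k)\le y\le y_1$, formula \e{lin} and Taylor's formula give $p(y,\zeta)=O(\varepsilon\delta)$ and
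\[
r(y,\zeta)=\varepsilon\delta\sum_\pm g_\pm e^{\pm2iTS}+O(\varepsilon\delta^2),\qquad
r^*(y,\zeta)=\varepsilon\delta\sum_\pm\bar g_\pm e^{\mp2iTS}+O(\varepsilon\delta^2).
\]
Let $L(y)=1+\delta(y-x_T(k))$. On the support of $g$ we have $|\zeta\mp S'|\ge\delta L/C$. Hence
\[
\rho_0=\varepsilon\delta\sum_\pm\frac{\bar g_\pm e^{\mp2iTS}}{2i(\zeta\mp S')}
\]
is $O(\varepsilon/L)$ and satisfies the Riccati equation \e{ric} with an error $O(\varepsilon\delta^2+\varepsilon\delta L^{-2}+\varepsilon^2\delta L^{-1})$. Since $\Im\zeta\ge\delta/5$ and $|p|+|r|=O(\varepsilon\delta)$, integration from $y_1$ gives
\[
|\rho-\rho_0|\le C(\varepsilon\delta+\varepsilon L^{-2}+\varepsilon^2L^{-1}).
\]
Therefore $\int|r||\rho-\rho_0|\le C(\varepsilon^2+\varepsilon^3\ln T)\to0$.

In $\int r\rho_0$, the remainder in $r$ contributes $O(\varepsilon^2\delta\ln T)$. The two terms with denominator $\zeta+S'$ contribute $O(\varepsilon^2)$. The term containing $e^{-4iTS}$ is $O(\varepsilon^2\delta)$, by integration by parts. What remains is
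\[
\varepsilon^2\int_{\lambda'(k)}^\infty\frac{|g_+(s)|^2\,ds}{2i(\zeta-S'(s))}=i\vartheta(k)+O(\varepsilon^2),\qquad \vartheta(k)=\frac{g_0^2}{16}\lambda''(k)|\mathsf m(2k,k)|^2 .
\]
Thus $\D(\cdot,T_n)\to e^{-i\vartheta}$ in measure. By \e{beta}, $0<|\vartheta|<\pi$ if $g_0$ is small.
\end{proof}

{\bf 7.2.}
Outside the Hilbert--Schmidt class, no modification can work in general.

\begin{theorem}\label{sparse}
There is a self-adjoint Hankel operator $V$ that belongs to $\mathfrak S_p$ for all $p>2$ and satisfies \e{alpha} for all $\alpha<0$, and for which no isometry $W$ satisfies $(H_0+V)W=WH_0$.
\end{theorem}

\begin{proof}
Take a real $\eta_0\in C_0^\infty(\R)$ with $\hat\eta_0(2k)\ne0$ on $K$. Put $\varepsilon_n=\varepsilon n^{-1/2}$ with small $\varepsilon>0$, and
\[
\eta(x)=\sum_n\varepsilon_n\eta_0(x-X_n),
\]
where $X_{n+1}\ge2X_n\ge2$ are chosen below. Then \e{alpha} holds for $\alpha<0$, and $\|\omega\|_\infty$ is small. Since $\|V\|_2=\|\eta\|$ and $\|V\|\le\pi\|\eta\|_\infty$, interpolation gives $V\in\mathfrak S_p$ for $p>2$.

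Consider the reduced system for real $k$, in the variables $Ae^{-iky}$, $Be^{iky}$. For the single term $\varepsilon_n\eta_0$, the transfer matrix across $\R$ has first row $(a_n,b_n)$ with $|a_n|^2-|b_n|^2=1$. By \e{lin} and \e{beta}, $|b_n|$ is comparable to $\varepsilon_n$ on $K$. Translation by $X$ multiplies $b_n$ by $e^{-2ikX}$.

For the sum of the first $n$ terms, let $(A_n,\bar A_n)$ be the solution with $A_n(0)=1$. Put
\[
\tilde A_n=\lim_{y\to\infty}A_n(y)e^{-iky},\qquad I_n=\int_K|\tilde A_n|^{-1}dk.
\]
By \e{Vbound}, the coefficients of \e{sys} converge pointwise whenever the function $\omega$ of the change in $V$ tends to zero pointwise and boundedly. By \e{omegaeta}, they are dominated by $C\sum_j\varepsilon_je^{-\beta|y-X_j|/2}$. Hence, as $X_n\to\infty$,
\[
\tilde A_n-a_n\tilde A_{n-1}-b_ne^{-2ikX_n}\overline{\tilde A_{n-1}}\to0 .
\]
By the Riemann--Lebesgue lemma, $I_n$ tends to $\int_K|\tilde A_{n-1}|^{-1}\Xi_n\,dk$, where
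\[
\Xi_n=\frac1{2\pi}\int_0^{2\pi}\frac{d\vartheta}{|a_n+b_ne^{i\vartheta}|}=1-\frac{|b_n|^2}4+O(|b_n|^4).
\]
So we can choose $X_n$ with $I_n\le(1-\varepsilon_n^2/C)I_{n-1}$, and then $I_n\to0$.

After choosing $X_n$, pick $y_n$ with $\int_K|A_n(y_n)|^{-1}dk<2I_n$. Take the later $X_j$ so large that this inequality persists with $A_j$ in place of $A_n$, for every $j>n$. For the full sum we then have $|A(y_n,k)|\to\infty$ in measure on $K$.

Suppose that $m(k)=2$ on a set of positive measure. On this set, the solution with amplitudes $(1,1)$ at $y=0$ is a measurable linear combination of the solutions $u_1$, $u_2$ of Lemma~\ref{mult}. By that lemma and Lemma~\ref{ode}, $A(y_n,\cdot)$ is then bounded in measure on this set, a contradiction. So $m\le1$ a.e.\ on $K$, while $H_0$ has multiplicity two.
\end{proof}

\end{document}
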